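\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\At}{At}
\def\CH{\mathrm{CH}}\def\IH{\mathrm{IH}}\def\Var{\mathrm{Var}}
\def\GSp{\mathrm{GSp}}\def\Sp{\mathrm{Sp}}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cG{\mathcal G}
\def\CC{\mathbb C}\def\GG{\mathbb G}\def\LL{\mathbb L}\def\NN{\mathbb N}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\fh{\mathfrak h}\def\ih{\mathfrak{ih}}
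\def\kk{\mathbf k}\def\bn{\mathbf n}\def\bd{\mathbf d}\def\bm{\mathbf m}

\title[Motives of Higgs moduli spaces of arbitrary rank]{Motives of moduli spaces of Higgs bundles of arbitrary rank on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two decomposition theorems for the rational Chow motive of the moduli space of stable Higgs bundles of any coprime rank and degree on a curve. First, up to Tate twists of its summands, it is a direct sum of motives of products of Jacobians and symmetric powers of the curve, with explicit multiplicities. Second, with all Tate twists retained, it is obtained from the motives of the curve and of moduli spaces of vector bundles by a recursion without subtraction. Positivity in the first theorem comes from quantum cohomology. For the second, we move the stability parameter for chains along a flow on which the motive can only decrease, and apply a reflection functor where the flow ends.
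\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $\kk$ and a smooth, projective, geometrically connected $\kk$-curve $C$ which has genus $g\geq 2$ and a rational point. Write $\cN_C(n,d)$ and $\cM=\cM_C(n,d)$ for the moduli spaces of semistable vector bundles and Higgs bundles of rank $n$ and degree $d$. For Higgs bundles we always take $n$ and $d$ coprime. Then $\cM$ is smooth, and Hoskins and Pepin Lehalleur showed that its motive is a Chow motive $\fh(\cM)$ in the tensor category generated by $\fh(C)$ \cite{HPL}.

The virtual class of $\cM$ is known in all ranks. Garc\'ia-Prada, Heinloth and Schmitt gave an algorithm for it \cite{GPHS,GPH}. Schiffmann \cite{Sch} and Mellit \cite{Mel} found closed formulas for the number of points, and Fedorov, Soibelman and Soibelman proved a motivic version of Schiffmann's formula \cite{FSS}. All of these expressions involve subtraction and division, so none of them is a decomposition of $\fh(\cM)$.

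In ranks $2$ and $3$, Fu, Hoskins and Pepin Lehalleur decomposed $\fh(\cM)$ into twisted motives of products of $\Jac(C)$ and symmetric powers $C^{(k)}$ \cite{FHP2,FHP3}. In rank $3$ they used a formula of G\'omez and Lee for vector bundles \cite{GL}, and removed the signs from the wall-crossing formula for rank $2$ pairs by a direct computation. They explain that any identity with non-negative coefficients lifts to Chow motives, and that finding such identities is the obstacle in higher rank. As far as we know, no decomposition of $\fh(\cM)$ into such geometric pieces was available for $n\geq4$.

This paper gives two sources of positivity, each of which works in every rank.

\subsection{Products of Jacobians and symmetric powers}

For Chow motives $M$ and $N$, write $M\sim N$ if there are motives $P_i$ and integers $t_i$ with $M\simeq\bigoplus_iP_i(t_i)$ and $N\simeq\bigoplus_iP_i$. Let $\mathcal Y_n$ be the finite list of products
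\[
Y=\Jac(C)^a\times C^{(k_1)}\times\dots\times C^{(k_b)},\qquad a\geq1,\quad a+b\leq n,\quad 1\leq k_1\leq\dots\leq k_b\leq g-1 .
\]

\begin{thm}\label{thm:products}
There are integers $m_Y\geq0$, depending only on $g$ and $n$, such that for every $C$ and every $d$ coprime to $n$,
\[
\fh(\cM_C(n,d))\sim\bigoplus_{Y\in\mathcal Y_n}\fh(Y)^{\oplus m_Y}.
\]
They are unique, and are given by the hook formula \eqref{eq:hook}.
\end{thm}

In particular, the total rational Chow group of $\cM$ is a direct sum of those of the varieties $Y$ (Corollary \ref{cor:chow}).

The sign of $m_Y$ is not visible in the hook formula, and our proof that $m_Y\geq0$ is geometric. Every $Y\in\mathcal Y_n$ has nef canonical class, so it consists of a single atom in the sense of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. We show that $m_Y$ is the number of times this atom occurs in the quantum cohomology of the fixed locus $\cM^{\GG_m}$. Atoms are invariants of the Grothendieck ring of varieties modulo $\LL-1$, whereas the calculations with stacks in \cite{GPHS,GPH,FSS} invert $\LL-1$. We therefore need another way to compute the fixed locus, which we give in \S\ref{sec:chains}.

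\subsection{A formula with Tate twists}

To keep track of the twists, we also use moduli spaces of vector bundles as building blocks, and we allow Schur functors $\mathbb S_\lambda$. For all $a\geq1$ and $e\in\ZZ$ we define in \S\ref{sec:initial} a Chow motive $\ih(\cN_C(a,e))$. It corresponds to intersection cohomology, and it equals $\fh(\cN_C(a,e))$ when $a$ and $e$ are coprime.

\begin{thm}\label{thm:graded}
The motive $\fh(\cM_C(n,d))$ is isomorphic to a finite direct sum of motives
\[
\mathbb S_{\lambda^0}\fh(C)\otimes\bigotimes_{i=1}^{l}\mathbb S_{\lambda^i}\,\ih(\cN_C(a_i,e_i))\otimes\QQ(t),\qquad \sum_{i=1}^l|\lambda^i|\,a_i\leq n .
\]
The list of summands depends only on $(g,n,d)$. It is computed by a recursion without subtraction, whose coefficients are the equivariant intersection Betti numbers of explicit projective toric varieties.
\end{thm}

The fixed locus $\cM^{\GG_m}$ consists of moduli spaces of chains, and both theorems are proved for each of these separately. Signs appear in the usual wall-crossing formulas for chains because some walls are crossed in the direction in which the moduli space grows. We follow instead the attractor flow, which crosses every wall in the other direction. This flow leaves the region where the moduli spaces are known to be smooth, and it eventually leaves the space of stability parameters. The main work is to define the invariants outside that region, and to show that a reflection functor continues the recursion in smaller total rank.

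For $n\leq3$, the results of \cite{FHP2,FHP3} give more: the twist in Theorem \ref{thm:products} can be taken constant on each copy of $\fh(Y)$. We do not prove this for $n\geq4$. It is equivalent to the positivity of all coefficients of certain polynomials $m_Y(\LL)$, for which Theorem \ref{thm:products} gives $m_Y(1)\geq0$. Theorem \ref{thm:products} relies on results from the preprint \cite{KKPY}, recalled as Theorem \ref{thm:atoms}. Theorem \ref{thm:graded} is independent of them.

\subsection*{Notation}
Motives have rational coefficients and are covariant, as in \cite{FHP3}, so that $\fh(\PP^1)=\QQ\oplus\QQ(1)$. In a $\lambda$-ring, $h_k[\,\cdot\,]$ and $s_\lambda[\,\cdot\,]$ are the symmetric power and Schur operations, and $\Exp$ and $\Log$ are the plethystic exponential and logarithm. The ring $K(\Var_\kk)$ is the Grothendieck ring of varieties, in which we also identify the source and target of any morphism that is bijective on geometric points. In characteristic $0$ this is no extra relation. Algebraic spaces of finite type have classes in this ring.

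\section{Lifting identities from the representation ring to Chow motives}\label{sec:lifting}

Let $R$ be the representation ring of $\GSp_{2g}$, with standard representation $V$ and similitude character $\LL$. A representation has weight $i$ if each scalar $z$ acts by $z^i$. Call an element of $R$ \emph{effective} if it equals $\sum_i(-1)^i[W_i]$ with $W_i$ a representation of weight $i$. Put
\[
c=1-[V]+\LL,\qquad c_k=h_k[c],\qquad J=\sum_i(-1)^i[\wedge^iV].
\]
The ring $R$ is the polynomial ring over $\ZZ[\LL^{\pm1}]$ on $[\wedge^1V],\dots,[\wedge^gV]$. The elements $c_1,\dots,c_{g-1},J$ are obtained from these generators by a triangular substitution with diagonal entries $\pm1$. Hence
\begin{equation}\label{eq:poly}
R=\ZZ[\LL^{\pm1}][J,c_1,\dots,c_{g-1}],\qquad R/(\LL-1)=R(\Sp_{2g})=\ZZ[J,c_1,\dots,c_{g-1}].
\end{equation}
For $Y\in\mathcal Y_n$, let $u_Y=J^ac_{k_1}\cdots c_{k_b}$ be the corresponding monomial.

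Let $\mathsf A_C$ be the pseudo-abelian rigid tensor category of Chow motives generated by $\fh(C)$, and let $K_{\rm num}$ be the Grothendieck ring of numerical motives over $\kk$. Numerical motives are semisimple \cite{Jan}, and no non-zero motive is isomorphic to a non-trivial twist of itself. So $K_{\rm num}$ is a free $\ZZ[\LL^{\pm1}]$-module. Motives with compact support give a homomorphism $K(\Var_\kk)\to K_{\rm num}$ \cite{Bon}. The following is a universal form of the lifting criterion in \cite[\S2]{FHP3}.

\begin{prop}\label{prop:lift}
There is a homomorphism of $\lambda$-rings $\rho_C\colon R\to K_{\rm num}$ which sends $\LL$, $c_k$ and $J$ to the classes of $\QQ(1)$, $\fh(C^{(k)})$ and $\fh(\Jac(C))$. If $u$ is effective, there is an object $u(C)$ of $\mathsf A_C$ of class $\rho_C(u)$, unique up to isomorphism. If $u$ and $u'$ are effective and congruent modulo $\LL-1$, then $u(C)\sim u'(C)$.
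\end{prop}

\begin{proof}
After the usual change of sign in the commutativity constraint, the quotient of $\mathsf A_C$ by numerical equivalence is Tannakian \cite{Jan}. In it, $\fh^1(C)$ has rank $2g$ and a perfect alternating pairing with values in $\QQ(1)$. These data define a tensor functor from representations of $\GSp_{2g}$. We let $\rho_C$ send $(-1)^i[W]$, for $W$ of weight $i$, to the class of the image of $W$. The stated values follow from $\fh(C^{(k)})=\Sym^k\fh(C)$ and $\fh(\Jac(C))=\bigoplus_i\Sym^i\fh^1(C)$.

Objects of $\mathsf A_C$ are finite dimensional, so direct summands and isomorphisms lift from numerical motives \cite{Kim}, \cite[Ch.~12]{And}. This gives the existence and uniqueness of $u(C)$. Finally, irreducible representations of $\GSp_{2g}$ stay irreducible on $\Sp_{2g}$, and two of them have the same restriction exactly when they differ by a power of $\LL$.
\end{proof}

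We fix a very general complex curve $C_0$ of genus $g$. The Mumford--Tate group of $H^1(C_0)$ is $\GSp_{2g}$. Thus $R$ is a $\lambda$-subring of the Grothendieck ring $K_{\rm Hdg}$ of polarisable Hodge structures, and it is spanned by part of a basis of the free $\ZZ[\LL^{\pm1}]$-module $K_{\rm Hdg}$. In particular,
\begin{equation}\label{eq:saturated}
u\in K_{\rm Hdg},\quad 0\neq D\in\ZZ[\LL],\quad Du\in R\quad\Longrightarrow\quad u\in R.
\end{equation}

\section{Classes of moduli spaces of chains}\label{sec:chains}

\subsection{Chains and the scaling action}

Fix a line bundle $\kappa$ of degree $g-1$. A \emph{chain} $E$ consists of vector bundles $E_1,\dots,E_r$, possibly zero, and maps $E_i\to E_{i+1}\otimes\kappa$. Its class $\gamma=(\bn,\bd)\in\Gamma=\ZZ^r\oplus\ZZ^r$ records the ranks and degrees, and $\rk E=|\bn|=\sum_i n_i$. For real numbers $\mu_1,\dots,\mu_r$ put
\begin{equation}\label{eq:theta}
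\theta(E)=\sum_i(\deg E_i-\mu_i\rk E_i).
\end{equation}
Stability is defined by the slope $\theta/\rk$. We call $\theta$ \emph{admissible} if there is an $\eta>0$ with $\mu_{i+1}-\mu_i\geq g-1+\eta$ for all $i$.

The groups $\Ext^*(A,B)$ are the hypercohomology of the complex
\begin{equation}\label{eq:complex}
\bigoplus_i\mathcal Hom(A_i,B_i)\longrightarrow\bigoplus_i\mathcal Hom(A_i,B_{i+1}\otimes\kappa)
\end{equation}
\cite{GK}, and we write $\chi(A,B)$ for their Euler characteristic. We recall two standard facts; compare \cite{ACGPS,GPHS}.

\begin{lemma}\label{lem:basic}
\emph{(i)} If $\theta(E')\leq t\rk E'$ for all subchains $E'\subset E$, then the Harder--Narasimhan slopes of every $E_i$ are at most $t+\max_j\mu_j+rg$.

\emph{(ii)} Suppose that $\theta$ is admissible and $\Ext^2(A,B)\neq0$. Then there are a non-zero quotient chain $Q$ of $B$ with $Q_1=0$, and a subchain $S\subset A$, such that $\rk S=\rk Q$ and $\theta(S)\geq\theta(Q)+\eta$.
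\end{lemma}

\begin{proof}
(i) A semistable subsheaf of $E_i$ of larger slope generates a subchain whose $j$th term is a quotient of its twist by $\kappa^{i-j}$. Each non-zero term then has slope greater than $t+\mu_j$, a contradiction.

(ii) By Serre duality, a non-zero element of $\Ext^2(A,B)^\vee$ is a collection of maps $B_{i+1}\to A_i\otimes\omega_C\kappa^{-1}$ which form a morphism from $B$ to a shift of $A$. Let $Q$ be its image, and put $S_i=Q_{i+1}\otimes\omega_C^{-1}\kappa$. Then $\theta(S)-\theta(Q)=\sum_i(\mu_{i+1}-\mu_i-g+1)\rk S_i\geq\eta$.
\end{proof}

The group $\GG_m$ acts on $\cM$ by scaling the Higgs field. A fixed point is a graded bundle $\bigoplus_iV_i$ with maps $V_i\to V_{i+1}\otimes\omega_C$. Setting $E_i=V_i\otimes(\omega_C\kappa^{-1})^i$ identifies $\cM^{\GG_m}$ with a finite disjoint union of smooth projective moduli spaces $F_\gamma$ of stable chains, where $\mu_i=d/n+i(g-1)$ and $\theta(\gamma)=0$. By \cite{HPL}, we have $\fh(\cM)\in\mathsf A_C$ and
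\begin{equation}\label{eq:BB}
\fh(\cM)\simeq\bigoplus_\gamma\fh(F_\gamma)\bigl(\tfrac12\dim\cM-\dim F_\gamma\bigr).
\end{equation}
As $n$ and $d$ are coprime, $|\theta|\geq1/n$ on every class of total rank strictly between $0$ and $n$. We may therefore perturb the $\mu_i$ so that $\theta$ becomes admissible, while $\theta(\gamma)=0$ and the signs of $\theta$ on these classes are preserved. This does not change $F_\gamma$, and Lemma \ref{lem:basic}(ii) gives $\dim F_\gamma=1-\chi(\gamma,\gamma)$.

\subsection{Flagged chains}

We add flags so that only two stable objects meet at each wall. This device is familiar from the work of Mochizuki \cite{Moc}.

Fix an admissible $\theta$ and a point $p\in C(\kk)$. Choose a finite set $I=I_1\sqcup\dots\sqcup I_r$ of positive real weights, with sum less than $\min(\eta,1)$, which are linearly independent over $\QQ$ modulo the span of $1,\mu_1,\dots,\mu_r$. A \emph{flagged chain} with weight set $I'\subset I$ is a chain together with a complete flag in each fibre $E_i|_p$, whose steps carry the parabolic weights $I'\cap I_i$. The maps $E_i\to E_{i+1}\otimes\kappa$ are subject to no condition. Morphisms of flagged chains are required to be parabolic on each $E_i$. The slope is
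\[
\Bigl(\theta(E)+\sum_{w\in I'}w\Bigr)\Big/\rk E .
\]
A saturated subchain and its quotient inherit flags, with complementary weight sets. The usual properties of slope stability hold, as for parabolic bundles. By the choice of weights,
\begin{equation}\label{eq:generic}
\text{non-zero flagged chains with the same slope have the same weight set.}
\end{equation}
In particular, semistable flagged chains are stable.

Let $X(\alpha)$ be the moduli space of stable flagged chains with discrete invariants $\alpha$. It is of finite type by Lemma \ref{lem:basic}(i). It is a fine moduli space, because scalars act with weight $1$ on a step of a flag.

The Ext groups of flagged chains are computed by \eqref{eq:complex}, with the first term replaced by its subsheaf of parabolic homomorphisms. This subsheaf has finite colength, determined by the weights. So the Euler characteristic depends only on the discrete invariants, and $\Ext^2$ is that of the underlying chains.

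Say that a class $z\in K(\Var_\kk)$ is \emph{$m$-expressible} if there is an identity
\[
D(\LL)\,z=U\bigl(\LL,[\Jac(C)],[C],\dots,[C^{(g-1)}]\bigr),
\]
where $0\neq D\in\NN[\LL]$ and $U\in\ZZ[\LL][J,c_1,\dots,c_{g-1}]$ has degree at most $m$ in $J,c_1,\dots,c_{g-1}$. We require $D$ and $U$ to depend only on $g$ and on the numerical data defining $z$. The important point is that $D(1)\neq0$. Every $[C^{(k)}]$ is $1$-expressible, since the Abel--Jacobi map and Riemann--Roch give
\begin{equation}\label{eq:AJ}
[C^{(k)}]=[\Jac(C)]\,[\PP^{k-g}]+\LL^{k-g+1}[C^{(2g-2-k)}]\qquad(k\geq g).
\end{equation}

\begin{prop}\label{prop:express}
If $\alpha$ has total rank $m$, then $[X(\alpha)]$ is $m$-expressible, with $U$ divisible by $J$.
\end{prop}

\begin{proof}
We use induction on $m$, and variation of stability for pairs in the manner of Thaddeus \cite{Tha}. After renumbering we may assume $n_1>0$. Let $t_0$ be the slope of $\alpha$.

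If $B$ is a stable flagged chain of slope at least $t_0$, then every quotient bundle of $B_1$ is a quotient chain of $B$, so it has slope greater than $\mu_1+t_0-1$. We can thus choose $N$, depending only on the numerical data, such that $H^1(B_1(Np))=0$ for all such $B$. We also take $N$ so large that $d_1/n_1+N>2g-2$.

Consider pairs $(E,s)$, where $E$ is a non-zero flagged chain and $s\colon\mathcal O(-Np)\to E_1$. For $t>t_0$, call a pair \emph{$t$-stable} if
\begin{enumerate}
\item[(a)] every non-zero subchain of $E$ has slope less than $t$, and
\item[(b)] every non-zero quotient of $E$ in which $s$ vanishes has slope greater than $t$.
\end{enumerate}
Such pairs have no non-trivial automorphisms. Let $P_t(\beta)$ be their moduli space, for invariants $\beta$. We claim that $[P_t(\beta)]$ is $m'$-expressible whenever $\beta$ has total rank $m'\leq m$. We prove this by induction on $m'$. We may assume that $t$ exceeds the slope of $\beta$, as otherwise $P_t(\beta)$ is empty.

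\emph{Large $t$.} The saturated subchain generated by $s$ consists of line bundles whose degrees are bounded below. The quotient of $E$ by it has slope bounded above. So for $t\gg0$, a pair is $t$-stable exactly when $s$ generically generates $E$. Then $P_t(\beta)$ is either empty or a product of $m'$ symmetric powers of $C$, which record the zeros of $s$ and of the maps in the chain.

\emph{Crossing a wall.} The possible slopes of subchains and quotients form a discrete set, so only finitely many walls occur. Let $t$ be one of them, and let $t_-<t<t_+$ be close to $t$. Regard a pair $(A,s)$ as a chain $\tilde A$ with the additional term $\mathcal O(-Np)$ in position $0$.

A pair in $P_{t_+}(\beta)\setminus P_t(\beta)$ has a saturated subchain $B$ of slope $t$. By \eqref{eq:generic}, $B$ is unique and stable, and the quotient pair $\tilde A$ is $t$-stable. The extension of $\tilde A$ by $B$ does not split, by (b). Conversely, any extension of a $t$-stable pair $\tilde A$ by a stable $B$ of slope $t$ satisfies the weak forms of (a) and (b) at $t$. Suppose that it has a quotient $B'$ of slope $t$ in which $s$ vanishes. Then $B'$ is stable, and $B\to B'$ is non-zero because $\tilde A$ is $t$-stable. So this map is an isomorphism, and the extension splits.

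Thus $P_{t_+}(\beta)\setminus P_t(\beta)$ is parametrised bijectively by the spaces $\PP\Ext^1(\tilde A,B)$. In the same way, $P_{t_-}(\beta)\setminus P_t(\beta)$ is parametrised by the spaces $\PP\Ext^1(B,\tilde A)$.

We check that their dimensions are determined by the discrete invariants. Stability gives $\Hom(\tilde A,B)=\Hom(B,\tilde A)=0$. We have $\Ext^2(B,\tilde A)=\Ext^2(B,A)$, and $\Ext^2(\tilde A,B)=\Ext^2(A,B)$ because $H^1(B_1(Np))=0$. Suppose that one of these groups is non-zero, and take $Q$ and $S$ as in Lemma \ref{lem:basic}(ii). Then $Q$ is a quotient of $B$, or a quotient of $A$ in which $s$ vanishes, since $Q_1=0$. In both cases $\theta(Q)>t\rk Q-\eta$. On the other hand $\theta(S)\leq t\rk S$. This contradicts the lemma.

The universal families therefore give projective bundles, and
\[
[P_{t_\pm}(\beta)]=[P_t(\beta)]+\sum_{\beta'+\beta''=\beta}[\PP^{e_\pm-1}]\,[P_t(\beta')]\,[X(\beta'')].
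\]
Here $\beta''$ has slope $t$, and $e_\pm$ are the negatives of the two Euler characteristics. The sum can be taken over the finitely many decompositions allowed by Lemma \ref{lem:basic}(i) for which $e_\pm\geq0$. This set does not depend on $C$. Both $\beta'$ and $\beta''$ have smaller total rank than $\beta$, so the claim follows.

\emph{Small $t$.} For $t$ slightly larger than $t_0$, a pair with invariants $\alpha$ is $t$-stable exactly when $E$ is stable and $s\neq0$. So $P_t(\alpha)$ is a projective bundle over $X(\alpha)$ with fibre $\PP^{e-1}$, where $e=\chi(E_1(Np))>0$. Hence $[X(\alpha)]$ is $m$-expressible. The wall-crossing terms are divisible by $J$ by induction. The term for $t\gg0$, if present, has a factor $C^{(d_1+N)}$ with $d_1+N>2g-2$, which is divisible by $J$ by \eqref{eq:AJ}.
\end{proof}

\begin{cor}\label{cor:universal}
Each $[F_\gamma]$ is $n$-expressible. There is an effective element
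\[
u_\gamma=\sum_{Y\in\mathcal Y_n}m_{\gamma,Y}(\LL)\,u_Y\in R,
\]
independent of $C$, such that $\fh(F_\gamma)\simeq u_\gamma(C)$ for all $C$. For $C=C_0$, it is the class of $F_\gamma$ in $K_{\rm Hdg}$.
\end{cor}

\begin{proof}
Take $|I_i|=n_i$ and very small weights. Then $X(\alpha)$ is the product of the complete flag bundles of the $E_i|_p$ over $F_\gamma$. A universal family exists on $F_\gamma$ by coprimality, so $[X(\alpha)]$ is $[F_\gamma]$ times a non-zero element of $\NN[\LL]$. This gives an identity $D[F_\gamma]=U$ of the required kind.

Apply it to $C_0$. By \eqref{eq:saturated}, $u_\gamma=U/D$ lies in $R$, and it is effective because it is the class of a smooth projective variety. For any $C$, the class of $\fh(F_\gamma)$ is $\rho_C(u_\gamma)$, since $K_{\rm num}$ has no $\ZZ[\LL]$-torsion. Finally $\fh(F_\gamma)\in\mathsf A_C$ by \eqref{eq:BB}, and Proposition \ref{prop:lift} applies.
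\end{proof}

\section{Positivity via quantum cohomology}\label{sec:atoms}

Let $\mathsf{Hod}$ be the Tannakian group of polarisable rational Hodge structures modulo Tate twists. It acts on the total cohomology $H^*(X)$ of a smooth complex projective variety. Consider quantum multiplication by the Euler vector field, at a general point of the locus of Hodge classes in big quantum cohomology. Its generalised eigenspaces are representations of $\mathsf{Hod}$. Let $\At(X)$ be the formal sum of their isomorphism classes. It lies in the free abelian group on the isomorphism classes of all non-zero $\overline\QQ$-representations of $\mathsf{Hod}$, reducible or not, and its coefficients are non-negative.

We use the following results of \cite[\S1 and \S5]{KKPY}. They rest on the decomposition theorems of Iritani \cite{Iri,Iri2} and Iritani--Koto \cite{IK}.

\begin{thm}[Katzarkov--Kontsevich--Pantev--Yu]\label{thm:atoms}
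The invariant $\At$ is well defined and additive for disjoint unions, and it has the following properties.
\begin{enumerate}
\item[(i)] If $Z\subset X$ is smooth of codimension $e\geq2$, then $\At(\mathrm{Bl}_ZX)=\At(X)+(e-1)\At(Z)$.
\item[(ii)] If $\mathcal E$ is a vector bundle of rank $e$ on $X$, then $\At(\PP(\mathcal E))=e\At(X)$.
\item[(iii)] If $X$ is connected and $K_X$ is nef, then $\At(X)$ is the single class of $H^*(X)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:criterion}
Let $Y_1,\dots,Y_l$ be connected smooth complex projective varieties with nef canonical classes, whose cohomologies are pairwise non-isomorphic representations of $\mathsf{Hod}$. Let $X$ be smooth and projective, and suppose that
\[
b\,[X]\equiv\sum_ib_i[Y_i]\pmod{\LL-1}
\]
in $K(\Var_\CC)$, for integers $b>0$ and $b_i$. Then every $b_i/b$ is a non-negative integer.
\end{prop}

\begin{proof}
By Bittner's theorem \cite{Bit}, the group $K(\Var_\CC)$ is generated by smooth projective varieties, subject to the relations $[\mathrm{Bl}_ZX]-[\PP(N_{Z/X})]=[X]-[Z]$. By (i) and (ii), $\At$ respects these relations. It vanishes on the ideal $(\LL-1)$, which is spanned by the classes $[X\times\PP^1]-2[X]$. Hence $b\At(X)=\sum_ib_i\At(Y_i)$. By (iii), the $\At(Y_i)$ are distinct basis elements. So $b_i/b$ is the coefficient of $H^*(Y_i)$ in $\At(X)$.
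\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
First take $C=C_0$. The canonical class of $C^{(k)}$ is numerically $\Theta+(g-1-k)x$, where $\Theta$ is the pullback of the theta divisor and $x$ is the ample class of $p+C^{(k-1)}$. It is nef for $k\leq g-1$. So every $Y\in\mathcal Y_n$ has nef canonical class. The group $\mathsf{Hod}$ acts on $H^*(Y)$ through its quotient $\Sp_{2g}$, and these representations are pairwise non-isomorphic by \eqref{eq:poly}.

Reducing the identity $D[F_\gamma]=U$ modulo $\LL-1$ gives
\[
D(1)\,[F_\gamma]\equiv\sum_YD(1)\,m_{\gamma,Y}(1)\,[Y],\qquad D(1)>0.
\]
By Proposition \ref{prop:criterion}, $m_{\gamma,Y}(1)\geq0$. Thus $\sum_Ym_{\gamma,Y}(1)u_Y$ is effective, and it is congruent to $u_\gamma$ modulo $\LL-1$.

For an arbitrary curve $C$, Proposition \ref{prop:lift} and Corollary \ref{cor:universal} now give
\[
\fh(F_\gamma)\sim\bigoplus_Y\fh(Y)^{\oplus m_{\gamma,Y}(1)}.
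\]
The decomposition follows from \eqref{eq:BB}, with $m_Y=\sum_\gamma m_{\gamma,Y}(1)$. Uniqueness follows from \eqref{eq:poly} applied to $C_0$. The hook formula, and with it the independence of $d$, is Proposition \ref{prop:hook}.
\end{proof}

\section{Motives of moduli spaces of chains via flows and reflections}\label{sec:flow}

By Corollary \ref{cor:universal}, Theorem \ref{thm:graded} is a statement about the elements $u_\gamma\in R$. We therefore work on $C=C_0$, and we choose $\kappa$ with $\kappa^2\simeq\omega_C$. Stacks of finite type with affine stabilisers have classes in the $\lambda$-ring
\[
\mathbf K=K_{\rm Hdg}\bigl[v,\ (\LL^i-1)^{-1}\ (i\geq1)\bigr],\qquad v^2=\LL .
\]
As in \cite{MeR,MoR}, $-v$ is a line element. Thus $s_\lambda[vX]=v^{|\lambda|}s_{\lambda'}[X]$, where $\lambda'$ is the conjugate partition.

The attractor flow goes back to Denef \cite{Den} and Kontsevich--Soibelman \cite{KS}. Our use of it is modelled on the stability scattering diagrams of Bridgeland \cite{Bri}, and on Bousseau's work on sheaves on $\PP^2$ \cite{Bou}. The reflections are those of Bernstein--Gelfand--Ponomarev \cite{BGP}; for quiver sheaves on curves, see also \cite{Sze}.

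\subsection{Generating series}

Let $(\,,\,)$ be the Cartan form of type $A_r$ on $\ZZ^r$, with standard basis $e_1,\dots,e_r$. We now allow any orientation of the diagram $A_r$, an arrow $i\to j$ standing for a map $E_i\to E_j\otimes\kappa$. For every orientation, Riemann--Roch gives
\[
\langle\gamma,\gamma'\rangle:=\chi(\gamma,\gamma')-\chi(\gamma',\gamma)=(\bn,\bd')-(\bn',\bd).
\]
For chains of coherent sheaves, $\Ext^2(A,B)$ is a quotient of $\bigoplus_{i\to j}\Ext^1(A_i,B_j\otimes\kappa)$ \cite{GK}.

Introduce symbols with $x^\gamma x^{\gamma'}=v^{\langle\gamma,\gamma'\rangle}x^{\gamma+\gamma'}$. For a stack $\mathfrak X=\bigsqcup_\gamma\mathfrak X_\gamma$ of chains put
\[
w(\mathfrak X)=\sum_\gamma v^{\chi(\gamma,\gamma)}[\mathfrak X_\gamma]\,x^\gamma .
\]
Suppose that $\mathfrak X$ consists of the extensions of objects $A\in\mathfrak A$ by objects $B\in\mathfrak B$, that the subobject $B$ is unique, and that $\Ext^2(A,B)=0$. The stack of extensions of $A$ by $B$ has class $\LL^{-\chi(A,B)}$, so, as in \cite{Joy},
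\begin{equation}\label{eq:product}
w(\mathfrak X)=w(\mathfrak B)\,w(\mathfrak A).
\end{equation}

All series below have constant term $1$. When we factorise them, they are graded by commutative monoids in which each element has finitely many summands and only $0$ is invertible. Given an additive real function $\theta$, induction on the degree gives a unique factorisation $G=G_+G_0G_-$, where the non-constant terms of the three factors have $\theta>0$, $\theta=0$ and $\theta<0$ respectively. Write $[G]_\theta=G_0$. We use three formal properties.
\begin{enumerate}
\item[(F1)] The coefficient of $[G]_\theta$ in degree $\gamma$ depends only on the coefficients of $G$, and the signs of $\theta$, at the summands of $\gamma$.
\item[(F2)] The series $[G]_\theta$ is unchanged if $G$ is multiplied by a $\theta$-positive series on the left, or by a $\theta$-negative series on the right.
\item[(F3)] In any given degree, $[G]_{\theta+\eta\xi}=[[G]_\theta]_\xi$ for all small $\eta>0$.
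\end{enumerate}

\subsection{Invariants for all dominant parameters}

Consider linear forms
\[
\theta(\bn,\bd)=\sum_i(\epsilon_id_i-\sigma_in_i).
\]
Call $\theta$ \emph{dominant} if all $\epsilon_i>0$, and in that case put $\mu_i=\sigma_i/\epsilon_i$. The forms \eqref{eq:theta} are those with all $\epsilon_i=1$.

The stack of all chains of a given class is not of finite type, so we refine the grading. The \emph{type} $\tau$ of a chain of vector bundles records, for each $i$ and each slope, the rank and degree of the Harder--Narasimhan factor of $E_i$ with that slope. Types form a free commutative monoid. Let $\cG$ be the series $w$ of all chains of vector bundles, graded by types, with $x^\tau x^{\tau'}=v^{\langle\tau,\tau'\rangle}x^{\tau+\tau'}$.

\begin{lemma}\label{lem:types}
\emph{(i)} The series $\cG$ does not depend on the orientation.

\emph{(ii)} Let $\theta$ be dominant. If a type of total rank at most $m$ occurs in $[\cG]_\theta$, then its slopes lie between $\min_i\mu_i-mg$ and $\max_i\mu_i+mg$.
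\end{lemma}

\begin{proof}
(i) We use Serre duality, as in \cite{MS}. Put $h_{ij}=\dim\Hom(E_i,E_j\otimes\kappa)$, so that $\chi(E_i,E_j\otimes\kappa)=h_{ij}-h_{ji}$. Stratify the stack of tuples $(E_i)$ by these dimensions. An arrow $i\to j$ contributes the factor $v^{h_{ji}-h_{ij}}\LL^{h_{ij}}=v^{h_{ij}+h_{ji}}$, which is symmetric in $i$ and $j$.

(ii) Suppose that $\tau$ has a slope greater than $\max_i\mu_i+mg$. It has at most $m$ slopes. So there is an interval of length $g$, above $\max_i\mu_i$ and below that slope, which contains none of them.

Let $E$ be a chain whose type is a summand of $\tau$. Let $B_i\subset E_i$ be the step of the Harder--Narasimhan filtration with slopes above the interval, and put $A_i=E_i/B_i$. Then $\Hom(B_i,A_j\otimes\kappa)=0$ for all $i,j$. Hence $B$ is a subchain, and $\Ext^2(A,B)=0$ by Serre duality. By \eqref{eq:product}, we have $\cG=\cG'\cG''$ in all degrees that are summands of $\tau$, where $\cG'$ involves only slopes above the interval and $\cG''$ only slopes below it. The series $\cG'$ is $\theta$-positive. So $[\cG]_\theta=[\cG'']_\theta$ in degree $\tau$, and this coefficient is zero. The lower bound is proved in the same way.
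\end{proof}

By (ii), only finitely many types of each class occur in $[\cG]_\theta$. Let $S_\theta$ be the series obtained from $[\cG]_\theta$ by replacing each type by its class.

We compute $S_\theta$ by truncation. A \emph{window} $W$ is a choice of intervals $W_1,\dots,W_r$, each bounded on at least one side. Let $G^W$ be the series $w$ of those chains of bundles for which the slopes of $E_i$ lie in $W_i$. Discarding the types outside $W$, and then passing to classes, is a ring homomorphism compatible with factorisation. Therefore
\begin{equation}\label{eq:window}
S_\theta=[G^W]_\theta\quad\text{in degree }\gamma,
\end{equation}
provided that $W$ contains every type of class $\gamma$ allowed by Lemma \ref{lem:types}(ii). For a given $\gamma$, one window serves for all $\theta$ in a compact set of dominant forms.

Call a dominant $\theta$ \emph{generic} if $\Gamma\cap\ker\theta$ has rank $1$. Then $S_\theta$ is a power series in one variable, and we define $\Omega_\theta(\gamma)\in\mathbf K$ by
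\[
S_\theta=\Exp\Bigl(\frac1{\LL-1}\sum_{\theta(\gamma)=0}\Omega_\theta(\gamma)\,x^\gamma\Bigr).
\]

\begin{lemma}\label{lem:geometric}
For each $F_\gamma$ in \eqref{eq:BB} there is a generic $\theta'$ with $\theta'(\gamma)=0$ and $\Omega_{\theta'}(\gamma)=v^{\chi(\gamma,\gamma)}u_\gamma$.
\end{lemma}

\begin{proof}
Use the original orientation and the admissible $\theta$ defining $F_\gamma$. Take $W_i=(-\infty,b]$ with $b$ large. Harder--Narasimhan theory for chains gives every chain a unique filtration with factors $E_+$, $E_0$ and $E_-$, whose semistable pieces have positive, zero and negative slopes. By Lemma \ref{lem:basic}(i), $E_0$ and $E_-$ always lie in the window. So a chain lies in the window exactly when $E_+$ does. Lemma \ref{lem:basic}(ii) gives the vanishing of $\Ext^2$ needed for \eqref{eq:product}.

Thus $[G^W]_\theta$ is the series of semistable chains of slope $0$. Its coefficient in degree $\gamma$ is $v^{\chi(\gamma,\gamma)}u_\gamma/(\LL-1)$. The form $\theta$ vanishes on no proper non-zero summand of $\gamma$. So $\gamma$ is primitive, and by (F1) this coefficient is unchanged when $\theta$ is replaced by a nearby generic $\theta'$ with $\theta'(\gamma)=0$.
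\end{proof}

\subsection{Vector bundles and torsion sheaves}\label{sec:initial}

In degrees supported at one vertex, $\cG$ is the product of the series of semistable bundles, in order of decreasing slope. Suppose that $\gamma$ has rank $a\geq1$ and degree $e$ at one vertex and is zero elsewhere. The theorem of Mozgovoy and Reineke \cite[Theorem 1.2]{MoR} then states that
\begin{equation}\label{eq:MoR}
\Omega_\theta(\gamma)=v^{(1-g)a^2}\nu_{a,e},\qquad \nu_{a,e}:=\sum_i(-1)^i[\IH^i(\cN_{C_0}(a,e))].
\end{equation}
The Harder--Narasimhan recursion expresses the left side through $J$ and the $c_k$. So $\nu_{a,e}\in R$ by \eqref{eq:saturated}, and it is effective by purity. For any curve $C$ we define
\[
\ih(\cN_C(a,e))=\nu_{a,e}(C).
\]
For coprime $a$ and $e$ this is $\fh(\cN_C(a,e))$, by Corollary \ref{cor:universal}. For any complex curve its Hodge realisation is given by intersection cohomology, since the theorem of \cite{MoR} holds for that curve too.

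Let $\delta_j=(0,e_j)$. The stack of torsion sheaves at the vertex $j$ has the well-known series
\begin{equation}\label{eq:torsion}
T_j=\Exp\Bigl(\frac{c\,x^{\delta_j}}{\LL-1}\Bigr).
\end{equation}

Let $\cP_m\subset\mathbf K$ be the $\NN[v^{\pm1}]$-span of the products
\[
s_{\lambda^0}[c]\prod_{i\geq1}s_{\lambda^i}[\nu_{a_i,e_i}],\qquad\sum_{i\geq1}|\lambda^i|a_i\leq m .
\]
Littlewood--Richardson, Kronecker and plethysm coefficients are non-negative. Hence $\cP_m\cP_{m'}\subset\cP_{m+m'}$ and $s_\lambda[\cP_m]\subset\cP_{|\lambda|m}$.

\subsection{Wall-crossing in a lattice of rank two}

The next lemma is a version with Schur functors of the positivity theorem of Davison and Mandel \cite{DM}.

Let $\Gamma_0\subset\Gamma$ be a sublattice of rank $2$ on which $\langle\,,\,\rangle$ is non-zero. Let $\gamma,\beta_1,\dots,\beta_k$ be non-zero elements of a strictly convex cone in $\Gamma_0$, with $\langle\beta_a,\beta_b\rangle\geq0$ for $a<b$. Put $\xi=\langle\gamma,\cdot\,\rangle$.

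Given $\bm\in\NN^k$ with $\sum_am_a\beta_a\in\QQ_{>0}\gamma$, form a quiver with $m_a$ vertices of colour $a$. For $a<b$, draw $\langle\beta_a,\beta_b\rangle$ arrows from each vertex of colour $b$ to each vertex of colour $a$. Let $Z_\bm$ be the moduli space of representations of dimension $(1,\dots,1)$ which are semistable, in the sense that $\xi\leq0$ on subrepresentations. It is a projective toric variety with an action of $\mathfrak S_\bm=\prod_a\mathfrak S_{m_a}$. We write $\mathrm{ch}$ for the Frobenius characteristic of a representation of this group.

\begin{lemma}\label{lem:ranktwo}
For $X_1,\dots,X_k\in\mathbf K$, we have
\[
\Bigl[\Exp\Bigl(\frac{X_1x^{\beta_1}}{\LL-1}\Bigr)\cdots\Exp\Bigl(\frac{X_kx^{\beta_k}}{\LL-1}\Bigr)\Bigr]_\xi=\Exp\Bigl(\frac1{\LL-1}\sum_{\beta\in\QQ_{>0}\gamma}Y_\beta\,x^\beta\Bigr),
\]
where
\begin{equation}\label{eq:toric}
Y_\beta=\sum_\bm v^{1-|\bm|-\dim Z_\bm}\sum_i\LL^i\;\mathrm{ch}\bigl(\IH^{2i}(Z_\bm)\bigr)[X_1,\dots,X_k].
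\end{equation}
The sum is over those $\bm$ with $\sum_am_a\beta_a=\beta$ for which $Z_\bm$ has a stable point.
\end{lemma}

\begin{proof}
It suffices to treat the case where the $X_a$ are free $\lambda$-ring generators. Let $Q$ be the quiver with vertices $1,\dots,k$, one loop at each vertex, and $\langle\beta_a,\beta_b\rangle$ arrows $b\to a$ for $a<b$. Its antisymmetrised Euler form is the pullback of $\langle\,,\,\rangle$, so it vanishes on the dimension vectors with $\xi=0$.

The eigenvalues of the loops map the stack of representations of dimension $\bm$ to $B_\bm=\prod_a\Sym^{m_a}\mathbb A^1$. Take classes in the Grothendieck groups of mixed Hodge modules on the $B_\bm$, extended as in the definition of $\mathbf K$. These groups form a $\lambda$-ring under convolution. The theorem of Meinhardt and Reineke \cite[Theorem 1.1]{MeR} says that the series of semistable representations with $\xi=0$ is
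\[
\Exp\Bigl(\frac1{\LL-1}\sum_\bm v^{1-\dim M_\bm}\,[\pi_!\mathrm{IC}_{M_\bm}]\Bigr).
\]
Here $\pi\colon M_\bm\to B_\bm$ is the coarse moduli space, $\mathrm{IC}$ is normalised to be generically the constant sheaf, and we sum over the $\bm$ which admit stable representations. By Harder--Narasimhan theory, this series is $[G]_\xi$, where $G$ is the series of all representations. Moreover $G$ is the ordered product of the series of the single vertices. By the same theorem, the series of the vertex $a$ is $\Exp(X_a/(\LL-1))$, where $X_a$ is the constant sheaf on the corresponding $\mathbb A^1$.

Now restrict to the open sets $B_\bm^\circ$ on which each loop has distinct eigenvalues. This respects convolution and the $\lambda$-operations. The product $\prod_as_{\lambda^a}[X_a]$ restricts to the local system attached to the corresponding irreducible representation of $\mathfrak S_\bm$. These local systems are simple and pairwise non-isomorphic, so the restricted $X_a$ generate a free $\lambda$-ring.

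After the eigenvalues are ordered, $M_\bm$ becomes the product of $Z_\bm$ with the configuration space. So $\dim M_\bm=|\bm|+\dim Z_\bm$, and $\pi_!\mathrm{IC}$ restricts to the local systems attached to $\IH^*(Z_\bm)$. The intersection cohomology of a projective toric variety is even and of Tate type. This gives \eqref{eq:toric}.
\end{proof}

Any series $G$ supported in a strictly convex cone of $\Gamma_0$ is, in any finite set of degrees, a product of the kind considered in the lemma. We call this its \emph{ordered factorisation}. By (F2), its factor on the ray of $\beta$ is $[G]_{-\langle\beta,\cdot\rangle}$.

\subsection{The proof of the formula in arbitrary rank}

\begin{thm}\label{thm:flow}
Let $\theta$ be generic, and let $\gamma=(\bn,\bd)$ satisfy $\theta(\gamma)=0$ and $0\neq\bn\in\NN^r$. Then $\Omega_\theta(\gamma)\in\cP_{|\bn|}$.
\end{thm}

\begin{proof}
We use induction on $|\bn|$. We may assume that $d_i=0$ whenever $n_i=0$, as otherwise $\Omega_\theta(\gamma)=0$. By \eqref{eq:MoR}, we may also assume that at least two of the $n_i$ are non-zero.

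\emph{Step 1: the flow.} Put
\[
\theta_t=\theta-t\langle\gamma,\cdot\,\rangle,\qquad\text{so that}\qquad\theta_t(\gamma)=0,\quad\epsilon_i(t)=\epsilon_i-t(\bn,e_i).
\]
The sum $\sum_in_i\epsilon_i(t)$ decreases at the rate $(\bn,\bn)>0$. So there is a first time $t_1>0$ at which some $\epsilon_j(t)$ vanishes, and then $(\bn,e_j)>0$.

Let $\Gamma_t=\Gamma\cap\ker\theta_t$. If $\beta\in\Gamma_t$ and $\langle\gamma,\beta\rangle=0$, then $\theta(\beta)=0$, and so $\beta\in\QQ\gamma$. Hence $\Gamma_t$ has rank at most $2$, and the form on it is non-degenerate when the rank is $2$. It follows that for $0\neq\beta\in\Gamma_t$, the kernel of $\theta_t\pm\eta\langle\beta,\cdot\,\rangle$ in $\Gamma$ has rank $1$ for all but countably many $\eta$. Below, $\eta>0$ is always small and avoids these values.

\emph{Step 2: crossing a wall.} Fix $t'<t_1$ and a window which serves for all $t\leq t'$. Then $\gamma$ has finitely many summands, so by (F1) the invariant changes at finitely many times $t\leq t'$. At such a time $\Gamma_t$ has rank $2$.

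Consider the ordered factorisation of $S_{\theta_t}$, in the degrees that are summands of $\gamma$. By (F3), its factor on the ray of $\beta$ is $S_{\theta_t-\eta\langle\beta,\cdot\rangle}$, while $[S_{\theta_t}]_{\langle\gamma,\cdot\rangle}=S_{\theta_{t-\eta}}$. So $\Omega_{\theta_{t-\eta}}(\gamma)$ is given by \eqref{eq:toric}, with
\[
X_a=\Omega_{\theta_t-\eta\langle\beta_a,\cdot\rangle}(\beta_a).
\]
The term consisting of $\beta_a=\gamma$ alone is $\Omega_{\theta_{t+\eta}}(\gamma)$. All other terms involve only classes of smaller total rank. By induction,
\[
\Omega_{\theta_{t-\eta}}(\gamma)\in\Omega_{\theta_{t+\eta}}(\gamma)+\cP_{|\bn|}.
\]
It remains to show that $\Omega_{\theta_{t_1-\eta}}(\gamma)\in\cP_{|\bn|}$.

\emph{Step 3: the reflection.} Put $\theta^*=\theta_{t_1}$. The lattice $\Gamma_{t_1}$ is rationally spanned by $\gamma$ and $\delta_j$. It therefore contains neither $(e_j,0)$ nor any $\delta_i$ with $i\neq j$. So $\sigma_j^*\neq0$, and $\epsilon_i^*>0$ for $i\neq j$.

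Dualising the bundles reverses the orientation and induces an anti-automorphism of the algebra of series, which preserves $\cG$ by Lemma \ref{lem:types}(i). Hence $\Omega$ is unchanged when $(\sigma,\bd)$ is replaced by $(-\sigma,-\bd)$. This substitution commutes with the flow, so we may assume $\sigma_j^*<0$.

Choose an orientation in which $j$ is a source. Reversing the arrows at $j$ gives the \emph{reflected} orientation, in which $j$ is a sink. Put $H=(E_{j-1}\oplus E_{j+1})\otimes\kappa$, where $E_0=E_{r+1}=0$. In the two orientations, the arrows at $j$ form maps
\[
\phi\colon E_j\to H\qquad\text{and}\qquad\psi\colon H\otimes\omega_C^{-1}\to E_j .
\]
Replace $E_j$ by the coherent sheaf $(H/E_j)\otimes\omega_C^{-1}$. This identifies the chains with $\phi$ injective with the reflected chains with $\psi$ surjective. On classes it is the automorphism
\[
s(\bn',\bd')=\bigl(\bn'-(\bn',e_j)e_j,\ \bd'-(\bd',e_j)e_j+(g-1)(\bn',e_j)e_j\bigr).
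\]
It carries one Euler form to the other: for two chains $E$ and $E'$, the terms involving $j$ add up to $-\chi(E_j,H'/E_j')$ on both sides. In particular, $s$ preserves $\langle\,,\,\rangle$.

We have $s\delta_j=-\delta_j$, and $s\gamma$ has total rank $|\bn|-(\bn,e_j)<|\bn|$. The form $\theta^\circ=\theta^*\circ s^{-1}$ satisfies
\[
\epsilon_j^\circ=0,\qquad\sigma_j^\circ=-\sigma_j^*>0,\qquad\epsilon_i^\circ=\epsilon_i^*>0\quad(i\neq j).
\]

\emph{Step 4: the invariants near $\theta^*$ and $\theta^\circ$.} Call a class \emph{relevant} if, away from the vertex $j$, it equals $q\gamma$ for some $0<q\leq1$. For dominant forms near $\theta^*$ the $\mu_i$ are uniformly bounded above, and for those near $\theta^\circ$ they are uniformly bounded below. So Lemma \ref{lem:types}(ii) gives a uniform upper bound $b_0$, respectively lower bound $a_0$, for the slopes of the types of total rank at most $|\bn|$ that occur. At a vertex $i\neq j$ of a relevant class, a bound on one side implies a bound on the other. Choose an interval $[a,b]$ which contains $a_0$, $b_0$ and all these bounds. From now on, the slopes of $E_i$ for $i\neq j$ are required to lie in $[a,b]$.

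Let $I$ be the series $w$ of chains with $\phi$ injective. Let $I'$ be the series $w$ of reflected chains of bundles with $\psi$ generically surjective. We claim that, in each relevant degree of total rank at most $|\bn|$,
\begin{equation}\label{eq:limit}
S_{\theta'}=[I]_{\theta'}\ \text{ for dominant $\theta'$ near $\theta^*$},\qquad S_{\theta'}=[I']_{\theta'}\ \text{ for dominant $\theta'$ near $\theta^\circ$}.
\end{equation}

For the first equality, take $W_j=(-\infty,b+g]$. The kernel of $\phi$ is a subchain supported at $j$. The image of $\phi$ is a subsheaf of $H$, so it always has slopes in $W_j$. The group $\Ext^2$ into a chain supported at a source vanishes. So \eqref{eq:product} gives $G^W=B\cdot I$, where $B$ is the series of bundles at $j$ with slopes in $W_j$. As $\epsilon_j^*=0$ and $\sigma_j^*<0$, the series $B$ is $\theta^*$-positive. Now apply \eqref{eq:window}, (F1) and (F2).

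For the second equality, take $W_j=[a-g,\infty)$ and use the saturation of the image of $\psi$. The group $\Ext^2$ out of a chain supported at a sink vanishes. So $G^W=I'\cdot B'$, where $B'$ is a series of bundles at $j$. This series is $\theta^\circ$-negative, and the claim follows.

\emph{Step 5: conclusion.} Consider the reflected chains in which $E_j$ is any coherent sheaf and $\psi$ is generically surjective. We can filter such a chain by the image of $\psi$, or by the torsion subsheaf of $E_j$. In both cases the required $\Ext^2$ vanishes. So \eqref{eq:product} gives $s(I)\,T_j=T_j\,I'$. Since $\theta^\circ(\delta_j)=0$, uniqueness of factorisation yields
\begin{equation}\label{eq:reflection}
s\bigl([I]_{\theta^*}\bigr)\,T_j=T_j\,[I']_{\theta^\circ}.
\end{equation}
This identity takes place in the lattice $s\Gamma_{t_1}$ of rank $2$, where
\[
\langle\delta_j,s\gamma\rangle=(\bn,e_j)>0.
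\]
If $s\gamma$ is outside the cone spanned by the degrees occurring in \eqref{eq:reflection}, then $\Omega_{\theta_{t_1-\eta}}(\gamma)=0$ by \eqref{eq:limit}. So assume that it lies in this cone, and consider only the degrees which are summands of $s\gamma$.

Each such non-zero degree in $[I']_{\theta^\circ}$ has the form $\beta=q\,s\gamma+l\delta_j$ with $0<q\leq1$. So it is relevant, it has total rank less than $|\bn|$, and $\langle\delta_j,\beta\rangle>0$. The last inequality has two consequences. The ordered factorisation of the right side of \eqref{eq:reflection} begins with $T_j$, and the form $\theta^\circ-\eta\langle\beta,\cdot\,\rangle$ is dominant. By (F3) and \eqref{eq:limit}, the factor on the ray of $\beta$ is $S_{\theta^\circ-\eta\langle\beta,\cdot\rangle}$.

Now apply $[\,\cdot\,]_\xi$ to \eqref{eq:reflection}, with $\xi=\langle s\gamma,\cdot\,\rangle$. On the left, $T_j$ is $\xi$-negative and drops out. By (F3) and \eqref{eq:limit}, what remains is $s(S_{\theta_{t_1-\eta}})$. On the right we use Lemma \ref{lem:ranktwo} and \eqref{eq:torsion}. Thus $\Omega_{\theta_{t_1-\eta}}(\gamma)$ equals the expression $Y_{s\gamma}$ of \eqref{eq:toric}, with $X_1=c$ in degree $\delta_j$ and
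\[
X_a=\Omega_{\theta^\circ-\eta\langle\beta_a,\cdot\rangle}(\beta_a)\qquad(a>1).
\]
By induction, it lies in $\cP_{|\bn|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
By Lemma \ref{lem:geometric} and Theorem \ref{thm:flow}, $u_\gamma\in\cP_n$. Comparing the parts that are even in $v$, we obtain an expression for $u_\gamma$ as an $\NN[\LL^{\pm1}]$-linear combination of the products defining $\cP_n$. The map $R\to\mathbf K$ is injective, so this identity holds in $R$. Apply Proposition \ref{prop:lift} and Corollary \ref{cor:universal} to an arbitrary curve $C$, and sum over $\gamma$ using \eqref{eq:BB}. The recursion consists of \eqref{eq:MoR} and the applications of \eqref{eq:toric} in Steps 2 and 5.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The multiplicities}

Modulo $\LL-1$, the zeta function $Z(t)=\sum_kc_kt^k$ is
\[
Z(t)=\sum_{k=0}^{g-2}c_k\,(t^k+t^{2g-2-k})+c_{g-1}t^{g-1}+\frac{J\,t^g}{(1-t)^2}.
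\]
For a box of a partition, write $l(\square)$ for its leg length and $h(\square)$ for its hook length.

\begin{prop}\label{prop:hook}
In the $\lambda$-ring $R/(\LL-1)=\ZZ[J,c_1,\dots,c_{g-1}]$, we have
\begin{equation}\label{eq:hook}
\sum_{Y\in\mathcal Y_n}m_Yu_Y=\lim_{t\to1}\,(1-t)^2\;\mathrm{Coeff}_{T^n}\Log\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}t^{(1-g)(2l(\square)+1)}Z\bigl(t^{h(\square)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Over $\mathbb F_q$, the Bia{\l}ynicki-Birula decomposition gives
\[
\#\cM(\mathbb F_q)=q^{\dim\cM/2}\sum_\gamma\#F_\gamma(\mathbb F_q).
\]
The left side is $q^{\dim\cM/2}$ times the value at Frobenius of Schiffmann's polynomial $A_{g,n,d}$ \cite{Sch,MS}. The Frobenius classes of curves over large finite fields are Zariski dense in $\GSp_{2g}$ \cite{Sch}. Counting points in the identities $D[F_\gamma]=U$ therefore gives $\sum_\gamma u_\gamma=A_{g,n,d}$.

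Mellit \cite[Theorem 1.1]{Mel} proves that the coefficient of $T^n$ in
\[
-(1-q)(1-z)\Log\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}\frac{\prod_{i=1}^g(z^{a+1}-\alpha_iq^{l})(z^{a}-\alpha_i^{-1}q^{l+1})}{(z^{a+1}-q^{l})(z^{a}-q^{l+1})}
\]
is a Laurent polynomial whose value at $z=1$ is $A_{g,n,d}$. Here $a$ and $l$ are the arm and leg lengths of the box, $q=\LL$, and $\alpha_i,q/\alpha_i$ are the weights of $V$. We can compute its value at $q=z=1$ along the curve $z=t$, $q=t^{-1}$. This gives \eqref{eq:hook}.
\end{proof}

Thus the right side of \eqref{eq:hook} has non-negative coefficients for all $g\geq2$ and all $n$. We know no combinatorial proof of this.

\subsection{Genus 2 case}

For $g=2$, the varieties in $\mathcal Y_n$ are the products $\Jac(C)^a\times C^b$. Expanding \eqref{eq:hook} gives the following values of $\sum_Ym_Yu_Y$:
\begin{align*}
n=2:&\quad J\,(2+2c),\\
n=3:&\quad J\,(5+6c+c^2)+J^2(10+2c),\\
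n=4:&\quad J\,(8+24c+12c^2+c^3)+J^2(66+52c+7c^2)+J^3(20+2c).
\end{align*}
The second line agrees with the genus $2$ formula in \cite[\S6.1]{FHP3}, after the substitutions $c_2=J+\LL$ and $\LL=1$. The third line shows, for example, that $\Jac(C)^2\times C$ occurs $52$ times in rank $4$.

\subsection{Chow groups and $K$-groups}

\begin{cor}\label{cor:chow}
For all coprime $n$ and $d$, and all $i\geq0$, there are isomorphisms of $\QQ$-vector spaces
\[
\CH^*(\cM_C(n,d))_\QQ\simeq\bigoplus_{Y\in\mathcal Y_n}\CH^*(Y)_\QQ^{\oplus m_Y},\qquad K_i(\cM_C(n,d))_\QQ\simeq\bigoplus_{Y\in\mathcal Y_n}K_i(Y)_\QQ^{\oplus m_Y},
\]
induced by algebraic correspondences.
\end{cor}

\begin{proof}
For smooth $X$, we have $K_i(X)_\QQ\simeq\bigoplus_jH^{2j-i}_{\rm mot}(X,\QQ(j))$, and for $i=0$ this is $\CH^*(X)_\QQ$. The direct sum is an additive functor of the motive of $X$, and it is unchanged by Tate twists of Chow motives. Now apply Theorem \ref{thm:products}.
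\end{proof}

These isomorphisms need not preserve codimension. The Chow group in each codimension is computed by Theorem \ref{thm:graded}, through the identity $\CH^j(\cM)_\QQ=\Hom(\fh(\cM),\QQ(j))$.

\end{document}
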